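\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Isoperimetric inequality under almost Euclidean entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a Riemannian manifold whose Perelman entropy is close to that of
Euclidean space. We prove that the isoperimetric inequality holds on $M$ with
almost the Euclidean constant. The result is local, it is valid in all
dimensions, and it requires no pointwise bound on any curvature, not even the
scalar curvature. Along the way we obtain a weighted $L^2$ bound for the Ricci
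curvature near the initial time of a Ricci flow.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with Perelman's entropy
\begin{equation}\label{mu}
\mu(\Omega,g,\tau)=\inf_{\varphi}\int_\Omega\left[\tau\left(4|\nabla\varphi|^2
+R\varphi^2\right)-\varphi^2\ln\varphi^2\right]dg-n-\frac n2\ln(4\pi\tau)
\end{equation}
of an open set $\Omega$ in an $n$ dimensional Riemannian manifold $(M,g)$. Here
$R$ is the scalar curvature, $\tau>0$, and $\varphi$ runs over the functions in
$C^\infty_c(\Omega)$ with $\int\varphi^2dg=1$. The entropy of $\mathbb R^n$ is zero.

The pseudolocality theorem of Perelman \cite{Pe} assumes a lower bound for $R$
and an almost Euclidean isoperimetric inequality. By symmetrization, these
conditions make the entropy almost nonnegative (see \cite[Lemma 3.5]{W1}).
B. Wang \cite{W2} showed that the entropy bound by itself gives pseudolocality.
One is thus led to the converse question: does almost Euclidean entropy force an
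almost Euclidean isoperimetric inequality?

When the Ricci curvature is bounded from below, the answer is yes, by the work
of Cavalletti and Mondino \cite{CM} and Wang \cite[Theorem 5.9]{W2}. In the
absence of such a bound, $L^2$ inequalities of Sobolev type do not in general
imply their $L^1$ counterparts \cite{CL}. Lee, Naber and Neumayer \cite{LNN}
studied manifolds with almost nonnegative entropy and scalar curvature. They
describe the entropy bound and the $L^1$ Sobolev bound informally as almost
equivalent, and they record that the second can replace the first. From the
entropy bound they derive $W^{1,p}$ charts and the Sobolev embedding for $p>n$.
Their charts compare gradient norms only with a loss in the exponent, and so do
not reach the isoperimetric case $p=1$. Geodesic balls in this class have almost
Euclidean lower volume bounds \cite[Lemma 2.3]{Ne}, but the examples in
\cite{LNN} show that the distance function can degenerate completely. We have
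not found an answer to the question in the literature, even for $R\ge0$ and
with a non-sharp constant.

Here we answer the question affirmatively in every dimension. It turns out that
a pointwise lower bound for the scalar curvature is not needed either.

Some notation is required for the statements. The ball of radius $r$ about $x$
in $(M,g)$ is $B(x,r)$. The volume and the perimeter of a set $E$ are $|E|$ and
$|\partial E|$. We write $\omega_n$ for the volume of the Euclidean unit ball
and $I_n=n\omega_n^{1/n}$ for the Euclidean isoperimetric constant. For a Ricci
flow $\partial_tg(t)=-2\Ric$, the distance and the balls at time $t$ are
$d(x,y,t)$ and $B(x,r,t)$, and $\square=\partial_t-\Delta$. Integrals over a time
slice are taken with respect to $dg(t)$, which is often omitted. Manifolds are
connected and have no boundary.

\medskip

Our main theorem is local, and $M$ need not be complete.

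\begin{theorem}\label{thm1}
For $n\ge2$ and $\epsilon\in(0,1)$ there is $\delta=\delta(n,\epsilon)>0$ with
the following property. Let $(M,g)$ be an $n$ dimensional Riemannian manifold.
Suppose that $B(x_0,10r)\Subset M$ and
\begin{equation}\label{hyp}
\mu(B(x_0,10r),g,\tau)\ge-\delta\left(1+\frac{\tau}{r^2}\right)
\qquad\text{for all }\tau>0 .
\end{equation}
Then every set $E\Subset B(x_0,r)$ of finite perimeter with $|E|\le\delta r^n$
satisfies
\begin{equation}\label{iso}
|\partial E|\ge(1-\epsilon)\,I_n\,|E|^{(n-1)/n}.
\end{equation}
\end{theorem}

On complete manifolds it takes the following form.

\begin{theorem}\label{thm2}
For $n\ge2$ and $\epsilon\in(0,1)$ there is $\delta=\delta(n,\epsilon)\in(0,1)$
such that the following holds on every complete $n$ dimensional manifold $(M,g)$.

(a). If $\mu(M,g,\tau)\ge-\delta$ for all $\tau>0$, then \eqref{iso} holds for
all bounded sets of finite perimeter.

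(b). If $r>0$ and $\mu(M,g,\tau)\ge-\delta(1+\tau/r^2)$ for all $\tau>0$, then
\eqref{iso} holds for all bounded sets of finite perimeter with
$|E|\le\delta r^n$. Moreover, for all $h\in C^\infty_c(M)$,
\[
\left[\int_M|h|^{n/(n-1)}dg\right]^{(n-1)/n}\le\frac1{(1-\epsilon)I_n}
\int_M|\nabla h|\,dg+\frac1{\delta^{1/n}r}\int_M|h|\,dg .
\]
\end{theorem}

{\it Remark.} Part (b) covers the class of \cite{LNN}, which is defined by
$R\ge-\delta$ and $\mu(M,g,\tau)\ge-\delta$ for $\tau<2$. Indeed, comparing
\eqref{mu} at the scales $\tau\ge1$ and $1$ gives
$\mu(M,g,\tau)\ge-\delta-\delta\tau-\frac n2\ln\tau\ge-\delta-n\tau$, so we can
take $r^2=\delta/n$. For $n\ge4$ this class contains tori of arbitrarily small
diameter \cite{LNN}. Taking $E=M$ in these examples shows that the restriction
on $|E|$ in Theorem \ref{thm1} cannot be dropped. Nor can the smallness of
$\delta$, since the entropy of the round sphere is bounded from below uniformly
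in $\tau$.

\medskip

The theorems concern a fixed metric, but we prove them with the Ricci flow. Two
known properties of the flow will be used.

\medskip

\noindent{\it Property A. For $n\ge2$ and $\alpha>0$ there are $\delta_0,T_0>0$,
depending only on $n$ and $\alpha$, such that the following holds. Suppose
$B(x_0,10)\Subset M$ and $\mu(B(x_0,10),g,\tau)\ge-\delta_0^2$ for
$0<\tau\le100\delta_0^2$. Then there is a smooth Ricci flow $g(t)$ on
$B(x_0,9)\times[0,T_0]$ with $g(0)=g$ such that, for $t\in(0,T_0]$,

1. $|\Rm|\le\alpha/t$ on $B(x_0,9)$;

2. $|B(x,s,t)|_{g(t)}\ge(1-\alpha)\omega_ns^n$ for $x\in B(x_0,8)$ and
$0<s<\alpha^{-1}\sqrt t$.}

\medskip

\noindent{\it Property B. Let $g(t)$, $0\le t\le T$, be a Ricci flow on a
possibly incomplete manifold $M'$. If $B(x,s,0)\Subset M'$ and $\Ric\le a/t$ on
this set for $0<t\le T$, then $B(x,s-C(n)\sqrt{at},t)\subset B(x,s,0)$.}

\medskip

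Property A is a case of L. Cheng's local version \cite[Theorem 1.2]{Ch} of
Wang's theorem. Its proof uses compactness, and for this reason our $\delta$ is
not explicit. Property B is the form given in \cite[Corollary 3.3]{ST} of the
distance estimate of Hamilton and Perelman.

We follow the heat equation approach to isoperimetry of Ledoux \cite{Le}. If
$\square u=0$ along a Ricci flow, then $|\nabla u|$ is a subsolution whatever
the curvature is. The difficulty is that the volume element changes at the rate
$-R$, which has no sign, and the bound $|R|\le C\alpha/t$ is not integrable. So
the volume of $E$ might be lost, or its perimeter might grow, by an unbounded
factor. In Section 2 we show that the curvature is on average much smaller than
$\alpha/t$, and we express this through one supersolution of the heat equation.
In Section 3 we use the supersolution to control volume and perimeter, and we
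prove the theorems.

\section{Integral bounds for the Ricci curvature}

The estimates of this section do not involve the entropy directly, so we state
them under the conditions that are really used. We write $B_k=B(x_0,k)$ for
balls of the initial metric $g$, and we suppose that $B_{10}\Subset M$.

\medskip

{\it Assumption 1. $g(t)$ is a smooth Ricci flow on $B_9\times[0,T]$ with
$g(0)=g$ and $|\Rm|+|\Ric|+|R|\le\alpha/t$.}

{\it Assumption 2. For $x\in B_8$ and $t\in(0,T]$, the injectivity radius of
$g(t)$ at $x$ is at least $10\alpha^{-1/4}\sqrt t$.}

{\it Assumption 3. For all $\varphi\in C_c^\infty(B_9)$,
\[
\int\left(4|\nabla\varphi|^2+R\varphi^2\right)dg\ge-\int\varphi^2dg .
\]}

From now on $C$ and $c$ denote positive constants which depend only on $n$. We
always take $\alpha$ small depending on $n$, and $T\le1$ small depending on $n$
and $\alpha$. We also put
\[
\beta=\alpha^{1/10},
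\]
and we may assume $\beta\le1/8$.

By Property B,
\begin{equation}\label{balls}
B(x,s,t)\subset B(x,s+C\sqrt t)\Subset B_9,\qquad x\in B_8,\quad s\le1/2 .
\end{equation}
By Assumptions 1 and 2 and Shi's derivative estimates, the flow has bounded
geometry at scale $\sqrt t$ on the cylinder $B(x,\sqrt t,t)\times[t/2,t]$ for
$x\in B_8$. If $\square h=0$ on this cylinder, interior parabolic estimates give
\begin{equation}\label{interior}
\sqrt t\,|\nabla h|(x,t)+t\,|\Delta h|(x,t)\le C\sup|h| ,
\end{equation}
where the supremum is taken over the cylinder.

Fix a smooth function $\rho_0$ on $B_9$ with $|\rho_0-d(x_0,\cdot)|\le1/10$ and
$|\nabla\rho_0|\le2$, both with respect to $g$. Using regular values of
$\rho_0$, we choose connected domains $D$ and $\Omega$ with smooth, possibly
empty, boundary such that
\[
B_3\subset D\Subset B_4,\qquad B_7\subset\Omega\Subset B_8 .
\]

We first need cut-off functions on which the heat operator stays bounded as
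$t\to0$.

\begin{lemma}\label{lecut}
Suppose Assumptions 1 and 2 hold, and let $k\in\{1,4\}$. There is a smooth
function $\zeta:B_9\times[0,T]\to[0,1]$, equal to $1$ on $B_k\times[0,T]$ and
with compact support in $B_{k+1}\times[0,T]$, such that
\begin{equation}\label{cut}
|\nabla\zeta|+|\square\zeta|\le C,\qquad
|\partial_t\zeta|+|\Delta\zeta|\le C/\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\chi:[0,\infty)\to[0,1]$ which is $1$ on $[0,1/4]$ and $0$ on
$[1,\infty)$. For $x\in B_8$ and $t>0$ put
\[
\tilde\rho(x,t)=\frac{\int\chi(d^2(x,y,t)/t)\,\rho_0(y)\,dg(t)(y)}
{\int\chi(d^2(x,y,t)/t)\,dg(t)(y)} .
\]
This function is smooth by Assumption 2, and the denominator is comparable to
$t^{n/2}$. Where $d\le\sqrt t$, Assumption 1 and the Hessian comparison theorem
give $|\nabla_xd^2|\le2\sqrt t$ and $|\Delta_xd^2|+|\partial_td^2|\le C$. Also
$\partial_t\,dg(t)=-R\,dg(t)$ with $|R|\le1/t$. By \eqref{balls}, the
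oscillation of $\rho_0$ on $B(x,\sqrt t,t)$ is at most $C\sqrt t$. Subtracting a
constant from $\rho_0$ does not change the derivatives of $\tilde\rho$. Therefore
\[
|\tilde\rho-\rho_0|\le C\sqrt t,\qquad|\square\tilde\rho|\le C/\sqrt t .
\]

Let $\rho$ solve $\square\rho=0$ in $\Omega\times(0,T]$, with $\rho=\rho_0$ on
the parabolic boundary. It is smooth in $\Omega\times[0,T]$. For large $C$ the
functions $\tilde\rho\pm C\sqrt t$ are upper and lower barriers, and hence
$|\rho-\rho_0|\le C\sqrt t$. For $x\in B_6$ we apply \eqref{interior} to
$\rho-\rho_0(x)$ and find
\[
|\nabla\rho|\le C,\qquad|\partial_t\rho|=|\Delta\rho|\le C/\sqrt t
\qquad\text{on }B_6 .
\]
Since $T$ is small, $|\rho-d(x_0,\cdot)|\le1/5$ in $\Omega$. Let
$\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$
on $[3/4,\infty)$. Then $\zeta=\psi(\rho-k)$, extended by zero, has all the
stated properties, because $\square\zeta=-\psi''|\nabla\rho|^2$.
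\end{proof}

The following lemma is the main estimate. Perelman's formula for the
$\mathcal F$ functional shows that $-\Ric$ is the Hessian of a function, up to an
error which is square integrable down to time zero. We exploit this by
integrating by parts, as Tian and Zhang \cite{TZ} did with the Ricci potential
in their proof of the isoperimetric inequality along the Fano K\"ahler Ricci
flow. Related integral bounds with respect to conjugate heat kernels, which use
a lower bound for $R$, are due to Bamler \cite{Ba}.

\begin{lemma}\label{leric}
Suppose Assumptions 1, 2 and 3 hold. Let $\eta=\zeta^4$, with $\zeta$ given by
Lemma \ref{lecut} for $k=4$. Let $t\in(0,T]$, and let $w$ be a smooth positive
solution of $\partial_sw=-\Delta w+Rw$ on $\Omega\times[0,t)$ such that
$\int_\Omega w\,dg(s)\le1$ for all $s$. Then
\[
\int_0^{t/2}s^{1/8}\int\eta\,|\Ric|^2w\,dg(s)\,ds\le C\,t^{-7/8}.
\]
\end{lemma}

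\begin{proof}
Write $w=e^{-f}$ and $S=\Ric+\Hess f$. We consider the following smooth
functions of $s\in[0,t)$:
\[
X=\int\eta|\Ric|^2w,\qquad Y=\int\eta|S|^2w,\qquad N=X+Y+1,
\]
\[
H=\int\eta|\nabla f|^2w,\qquad J=\int\eta Rw,\qquad
F=\int\eta\left(R+2\Delta f-|\nabla f|^2\right)w .
\]

{\it Step 1. Estimates at a fixed time.} Clearly $\int\eta|\Hess f|^2w\le2N$.
Since $\nabla w=-w\nabla f$ and $|\nabla\eta|\le C\zeta^3$,
\[
\int\eta|\nabla f|^4w=\int\dv\left(\eta|\nabla f|^2\nabla f\right)w
\le C\int\left(\eta|\nabla f|^2|\Hess f|+\zeta^3|\nabla f|^3\right)w .
\]
Young's inequality and $\int w\le1$ now give
\begin{equation}\label{f4}
\int\eta\left(|\Hess f|^2+|\nabla f|^4\right)w\le CN .
\end{equation}

The Ricci identity and the contracted Bianchi identity say that
\[
\begin{aligned}
\dv\left(\Hess f(\nabla f)-\Delta f\,\nabla f\right)
&=|\Hess f|^2-(\Delta f)^2+\Ric(\nabla f,\nabla f),\\
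\dv\left(2\Ric(\nabla f)-R\,\nabla f\right)&=2\langle\Ric,\Hess f\rangle-R\,\Delta f .
\end{aligned}
\]
The sum of the two vector fields on the left is
$\Xi=(S+\Ric)(\nabla f)-(\tr S)\nabla f$. Adding the two lines, we get
\[
|\Ric|^2=|S|^2-\Delta f\,\tr S+\Ric(\nabla f,\nabla f)-\dv\Xi .
\]
Multiply by $\eta w$ and integrate. The last term becomes
$\int\langle\Xi,\nabla\eta-\eta\nabla f\rangle w$, and so
\[
\begin{aligned}
X&\le Y+C\int\eta|S|\left(|\Hess f|+|\nabla f|^2\right)w
+C\int\eta|\Ric||\nabla f|^2w\\
&\qquad+C\int\zeta^3\left(|S|+|\Ric|\right)|\nabla f|\,w\\
&\le Y+C\sqrt{YN}+\frac{C\alpha}sH+CN^{3/4}.
\end{aligned}
\]
Here we used H\"older's inequality, \eqref{f4} and Assumption 1. It follows that
$N\le C(Y+1)+C\alpha H/s$. Another integration by parts gives
\begin{equation}\label{FJH}
F=J+H-2\int\langle\nabla\eta,\nabla f\rangle w ,
\end{equation}
and the last term is at most $C\sqrt H$ in absolute value. Thus
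$H\le2|F|+2|J|+C$, and we arrive at
\begin{equation}\label{N<}
N\le C(Y+1)+\frac{C\alpha}s\left(|F|+|J|+1\right).
\end{equation}

{\it Step 2. Evolution of $F$ and $J$.} Perelman's identity \cite{Pe} reads
\[
(-\partial_s-\Delta+R)\left[\left(R+2\Delta f-|\nabla f|^2\right)w\right]=-2|S|^2w .
\]
Hence $F'=2Y+\int(\square\eta)(R+2\Delta f-|\nabla f|^2)w$. By \eqref{cut} we
have $|\square\eta|\le C\sqrt\eta$. So \eqref{f4} yields
\begin{equation}\label{F'}
|F'-2Y|\le C\sqrt N,\qquad|F|\le C\sqrt N .
\end{equation}
On $[t/2,t)$ we have $N\le Y+2t^{-2}$ by Assumption 1, and therefore
\[
F'\ge N-Ct^{-2}\ge cF^2-Ct^{-2}.
\]
If $F(t/2)$ exceeded a large multiple of $1/t$, this inequality would force $F$
to blow up before time $t$. So $F(t/2)\le C/t$. At time zero we put
$\varphi=\zeta^2\sqrt w$. Then \eqref{FJH} and Assumption 3 give
\[
F(0)=\int\left(4|\nabla\varphi|^2+R\varphi^2\right)
-16\int\zeta^2|\nabla\zeta|^2w\ge-C .
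\]

Let
\[
\mathcal N=\int_0^{t/2}s^{1/8}N\,ds,\qquad\Lambda=t^{-1}+\sqrt{\mathcal N}.
\]
These numbers are finite, since the flow is smooth up to time zero. By the
Cauchy--Schwarz inequality, $\int_0^{t/2}\sqrt N\,ds\le C\sqrt{\mathcal N}$.
Integrating \eqref{F'} and using the bounds for $F(0)$ and $F(t/2)$, we deduce
\begin{equation}\label{YF}
\int_0^{t/2}Y\,ds+\sup_{[0,t/2]}|F|\le C\Lambda .
\end{equation}

Next, $\square R=2|\Ric|^2$ and an integration by parts show that
\[
J'=\int\square(\eta R)\,w
=2X+\int R\left(\partial_s\eta+\Delta\eta-2\langle\nabla\eta,\nabla f\rangle\right)w .
\]
By \eqref{cut} and \eqref{f4},
$|J'|\le2X+C\sqrt{N/s}+CN^{3/4}\le C(N+1/s)$. As $|J(t/2)|\le1/t$, we obtain
\begin{equation}\label{J<}
|J(s)|\le\frac1t+C\ln\frac ts+C\int_s^{t/2}N\,ds',\qquad0<s\le t/2 .
\end{equation}

{\it Step 3. Conclusion.} Multiply \eqref{N<} by $s^{1/8}$, integrate over
$(0,t/2)$, and insert \eqref{YF} and \eqref{J<}. By Fubini's theorem,
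\[
\begin{aligned}
\mathcal N&\le Ct^{1/8}\Lambda+C\alpha\int_0^{t/2}s^{-7/8}
\left(\Lambda+\ln\frac ts+\int_s^{t/2}N\,ds'\right)ds\\
&\le Ct^{1/8}\Lambda+C\alpha\,\mathcal N .
\end{aligned}
\]
Since $\alpha$ is small, the last term is absorbed by the left hand side. What
remains is $\mathcal N\le Ct^{-7/8}+C\sqrt{\mathcal N}$, which implies
$\mathcal N\le Ct^{-7/8}$.
\end{proof}

By duality, the lemma produces the supersolution announced in the introduction.

\begin{proposition}\label{prV}
Under Assumptions 1, 2 and 3 there is a continuous function $V$ on
$B_4\times[0,T]$, smooth for $t>0$, such that
\[
\square V=t^{1/4}R^2,\qquad\frac{\beta^2}2\le V\le\beta^2t^{-3/4}.
\]
\end{proposition}

\begin{proof}
Let $G(x,t;y,s)$ be the Dirichlet heat kernel of $\square$ on $\Omega$. With
$\eta$ as in Lemma \ref{leric}, set
\[
V_0(x,t)=\int_0^ts^{1/4}\int_\Omega G(x,t;y,s)\,(\eta R^2)(y,s)\,dg(s)(y)\,ds .
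\]
Then $V_0\ge0$, and $\square V_0=t^{1/4}R^2$ on $B_4$. For fixed $(x,t)$, the
function $w=G(x,t;\cdot,\cdot)$ satisfies the hypotheses of Lemma \ref{leric}.
We use the lemma for $s\le\alpha^2t$ and Assumption 1 for $s\ge\alpha^2t$. This gives
\[
V_0\le C(\alpha^2t)^{1/8}t^{-7/8}+\alpha^2\int_{\alpha^2t}^ts^{-7/4}ds
\le C\alpha^{1/4}t^{-3/4}\le\frac{\beta^2}2t^{-3/4}
\]
when $\alpha$ is small. Now take $V=V_0+\beta^2/2$.
\end{proof}

We close the section with the elementary Sobolev inequality that holds at
positive times.

\begin{lemma}\label{lesob}
Suppose Assumptions 1 and 2 hold. Let $t\in(0,T]$, and let $h$ be a Lipschitz
function with compact support in $B_2$. Then, with respect to $g(t)$,
\[
I_n\Vert h\Vert_{n/(n-1)}\le(1+C\beta)\Vert\nabla h\Vert_1
+\frac{C\beta}{\sqrt t}\Vert h\Vert_1 .
\]
\end{lemma}

\begin{proof}
Put $\ell=\alpha^{-1/4}\sqrt t$, and let $\{x_i\}$ be a maximal $\ell$-separated
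subset of $B_2$ with respect to $g(t)$. By the Rauch comparison theorem, normal
coordinates on $B(x_i,5\ell,t)$ are $(1+C\sqrt\alpha)$-bi-Lipschitz. In
particular the balls $B(x_i,2\ell,t)$ have bounded overlap. So there is a
Lipschitz partition of unity $\{\psi_i\}$ on $B_2$, subordinate to these balls,
with $\sum|\nabla\psi_i|\le C/\ell$. The sharp Euclidean inequality, applied to
each $\psi_ih$, gives
\[
I_n\Vert h\Vert_{n/(n-1)}\le\sum_iI_n\Vert\psi_ih\Vert_{n/(n-1)}
\le(1+C\sqrt\alpha)\left(\Vert\nabla h\Vert_1+\frac C\ell\Vert h\Vert_1\right).
\]
The lemma follows, since $\sqrt\alpha\le\alpha^{1/4}\le\beta$.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
After scaling we have $r=1$. The small number $\alpha$ will be fixed at the end
in terms of $n$ and $\epsilon$, and $\delta\le1$ will be small in terms of $n$
and $\alpha$.

Property A, used with a small dimensional multiple of $\alpha$ in place of
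$\alpha$, provides a flow satisfying Assumption 1. We restrict it to a short
interval $[0,T]$ with $T=T(n,\alpha)$. By \eqref{balls} and Property A 2, the
estimate of Cheeger, Gromov and Taylor \cite{CGT} applies at scale
$\sqrt{t/\alpha}$. It bounds the injectivity radius on $B_8$ from below by
$c\sqrt{t/\alpha}$, which gives Assumption 2. Finally, fix a test function in
\eqref{hyp}, divide by $\tau$ and let $\tau\to\infty$. This gives Assumption 3.
Thus all results of Section 2 are available.

Let $u_0\in C_c^\infty(B_1)$ with $0\le u_0\le1$, and put
\[
m=\int u_0^2\,dg,\qquad P=\int|\nabla u_0|\,dg .
\]
Let $u$ be the solution of $\square u=0$ in $D\times(0,T]$ which has initial
value $u_0$ and vanishes on $\partial D$. It is smooth on
$\overline D\times[0,T]$, and $0\le u\le1$. We write $p=|\nabla u|$. By
\eqref{interior},
\begin{equation}\label{p<}
p\le C/\sqrt t\qquad\text{on }B_2 .
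\end{equation}
For the rest of the proof $\eta=\zeta^4$, where $\zeta$ is given by Lemma
\ref{lecut} for $k=1$.

\medskip

{\it Step 1.} We show that the change of the volume element has little effect
on $u^2$, namely
\begin{equation}\label{carl}
\int_0^T\int_D|R|\,u^2\,dg(t)\,dt\le16\beta m .
\end{equation}

Let $U=(t^{3/4}V)^{1/2}$, with $V$ from Proposition \ref{prV}. Then
$0<U\le\beta$ for $t>0$, and $U\to0$ uniformly on $\overline D$ as $t\to0$. Moreover
\[
\square U\ge\frac{\square(U^2)}{2U}
=\frac1{2U}\left(tR^2+\frac{3U^2}{4t}\right)\ge\frac{|R|}2 .
\]
Consider $Q=u^2/(\beta+U)$. This is the expression which appears in the Bellman
function proof of the Carleson embedding theorem \cite{NT}. It is a convex
function of $(u,U)$, so
\[
\square Q\le-\frac{u^2\,\square U}{(\beta+U)^2}\le-\frac{|R|}{4\beta}\,Q .
\]
Both $Q$ and $\nabla Q$ vanish on $\partial D$. Since $\beta\le1/8$,
\[
\frac d{dt}\int_DQ=\int_D(\square Q-RQ)\le-\frac1{8\beta}\int_D|R|\,Q
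\le-\frac1{16\beta^2}\int_D|R|\,u^2 .
\]
The initial value of $\int_DQ$ is $m/\beta$, and \eqref{carl} follows.

We also have $\frac d{dt}\int_Du^2=-2\int_Dp^2-\int_DRu^2$. So \eqref{carl} implies
\begin{equation}\label{energy}
\int_Du^2\,dg(t)+2\int_0^t\int_Dp^2\,dg(s)\,ds\le3m,\qquad0\le t\le T .
\end{equation}

\medskip

{\it Step 2.} Next we control the perimeter. Fix a time $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma\le\min\{T,\beta^4\}.
\end{equation}
For $t\in(0,\sigma]$ define
\[
Z=\beta^{-1}(\sigma t)^{1/8}V,\qquad\kappa=\beta^{-1}\sigma^{1/8}t^{3/8},
\qquad\Phi=\frac{p^2}{p+Z}.
\]
By Proposition \ref{prV},
\begin{equation}\label{Z}
\square Z=\frac Z{8t}+\kappa R^2,\qquad
\frac\beta2(\sigma t)^{1/8}\le Z\le\beta\sigma^{1/8}t^{-5/8}.
\end{equation}
The function $\Phi$ will serve as a substitute for $p$; observe that
$p-Z\le\Phi\le p$. We claim that
\begin{equation}\label{per}
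\int\eta\,\Phi\,dg(t)\le P_1:=(1+C\beta)P+\frac{Cm}\beta,\qquad0<t\le\sigma .
\end{equation}

The map $(\xi,z)\mapsto|\xi|^2/(|\xi|+z)$ is $C^2$ for $z>0$, so $\Phi$ is $C^2$
for $t>0$. Along the Ricci flow, Bochner's formula takes the form
$\square p^2=-2|\Hess u|^2$. Hence $\square p\le0$ where $p>0$. As a function of
$(p,Z)$, $\Phi$ is convex and increasing in $p$. Therefore
\[
\square\Phi\le-\frac{\Phi}{p+Z}\,\square Z .
\]
This inequality remains true at the zeros of $p$, because they are minimum
points of $\Phi$. By Assumption 1 we have $|R|Z\le Z/(8t)$. Using \eqref{Z} and
\eqref{p<}, we find that on $B_2$
\begin{equation}\label{boxPhi}
\square\Phi-R\Phi\le\frac{\Phi}{p+Z}\left(|R|p-\kappa R^2\right)
\le\frac{p}{4\kappa}\,\Phi\le C\beta\sigma^{-1/8}t^{-7/8}\,\Phi .
\end{equation}
The coefficient on the right has integral $C\beta$ over $(0,\sigma)$.

It remains to treat the cut-off function. Separating the cases
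$\zeta\ge t^{1/4}$ and $\zeta<t^{1/4}$, we get from \eqref{cut}
\[
|\partial_t\eta+\Delta\eta|\le C\left(t^{-1/2}\zeta^3+\zeta^2\right)
\le C\left(t^{-3/4}\eta+t^{1/4}\right).
\]
The lower bound in \eqref{Z} shows that $t^{1/4}\Phi\le t^{1/4}p^2/Z\le2p^2/\beta$
for $t\le\sigma$. Together with \eqref{boxPhi}, this yields
\[
\begin{aligned}
\frac d{dt}\int\eta\Phi
&=\int(\partial_t\eta+\Delta\eta)\Phi+\int\eta(\square\Phi-R\Phi)\\
&\le C\left(\beta\sigma^{-1/8}t^{-7/8}+t^{-3/4}\right)\int\eta\Phi
+\frac C\beta\int_Dp^2 .
\end{aligned}
\]
Since $\Phi\le p$, we have $\limsup_{t\to0}\int\eta\Phi\le P$. Now \eqref{per}
follows from Gronwall's inequality, \eqref{energy} and $\sigma^{1/4}\le\beta$.

\medskip

{\it Step 3.} We bound $u$ from below at time $\sigma$, in the integral sense.
Since $p^2=\Phi\,(p+Z)$, it follows from \eqref{p<}, \eqref{Z} and \eqref{per} that
\[
\int_0^\sigma\int\eta\,p^2\,dg(t)\,dt\le P_1\int_0^\sigma
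\left(Ct^{-1/2}+\beta\sigma^{1/8}t^{-5/8}\right)dt\le C\sqrt\sigma\,P_1 .
\]
On the other hand, as $0\le u\le1$,
\[
\begin{aligned}
\frac d{dt}\int\eta^3u^3
&=\int u^3(\partial_t+\Delta)\eta^3-6\int\eta^3u\,p^2-\int R\,\eta^3u^3\\
&\ge-\frac C{\sqrt t}\int_Du^2-6\int\eta\,p^2-\int_D|R|\,u^2 .
\end{aligned}
\]
Integrate in time and use \eqref{carl}, \eqref{energy} and $\sqrt\sigma\le\beta$.
Since $\eta=1$ on the support of $u_0$, we obtain
\begin{equation}\label{cube}
\int(\eta u)^3dg(\sigma)\ge\int u_0^3\,dg-C\beta m-C\sqrt\sigma\,P_1 .
\end{equation}

\medskip

{\it Step 4.} Put $\gamma=\beta^{1/4}$. At time $\sigma$, consider the function
$h=(\eta u-\gamma)_+$ and the set $A=\{\eta u>\gamma\}$. By \eqref{energy},
\[
\Vert h\Vert_1\le|A|_{g(\sigma)}\le3m/\gamma^2 .
\]
At this time $p\le\Phi+Z\le\Phi+\beta/\sqrt\sigma$, and
$|\nabla\eta|\le C\le C\beta/\sqrt\sigma$. So \eqref{per} gives
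\[
\Vert\nabla h\Vert_1\le\int_A\left(\eta p+|\nabla\eta|\right)
\le P_1+\frac{C\beta m}{\gamma^2\sqrt\sigma}.
\]
For $y\in[0,1]$ one has $(y-\gamma)_+^2\ge y^3-2\gamma y^2$. As $0\le h\le1$
and $n/(n-1)\le2$, we infer that $h^{n/(n-1)}\ge(\eta u)^3-2\gamma u^2$. We now
apply Lemma \ref{lesob} to $h$, and use \eqref{cube} and \eqref{energy}. The
result is
\begin{equation}\label{final}
I_n\left(\int u_0^3\,dg-C\gamma m-C\sqrt\sigma\,P_1\right)_+^{(n-1)/n}
\le(1+C\beta)P_1+\frac{C\beta m}{\gamma^2\sqrt\sigma}.
\end{equation}
Only the initial metric appears in this inequality.

Let $E$ be as in the theorem, and let $v=|E|$. We may assume that $v>0$ and
$|\partial E|\le I_nv^{(n-1)/n}$. Approximate the characteristic function of $E$
in $L^1$ by functions $u_0$ as above, in such a way that $P\to|\partial E|$. In
the limit, \eqref{final} holds with $m$ and $\int u_0^3\,dg$ replaced by $v$,
and with $P$ replaced by $|\partial E|$.

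We require that $\delta^{1/n}\le\min\{\sqrt T,\beta^2\}$, and we choose
\[
\sqrt\sigma=\gamma\,v^{1/n}.
\]
Since $v\le\delta$, condition \eqref{sigma} is satisfied. Moreover
\[
P_1\le|\partial E|+C\beta v^{(n-1)/n},\qquad\sqrt\sigma\,P_1\le C\gamma v,\qquad
\frac{\beta v}{\gamma^2\sqrt\sigma}=\gamma\,v^{(n-1)/n}.
\]
So \eqref{final} becomes
\[
|\partial E|\ge(1-C\gamma)\,I_n\,v^{(n-1)/n},\qquad\gamma=\alpha^{1/40}.
\]
Here $C$ depends only on $n$. Choosing $\alpha$ so small that
$C\gamma\le\epsilon$, we obtain \eqref{iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The entropy of a ball is at least that of $M$. Hence (a) follows from Theorem
\ref{thm1} by taking $r$ large.

For (b) we scale so that $r=1$, and we write $a=(n-1)/n$. Let $\delta$ be no
larger than the constant of Theorem \ref{thm1} for $\epsilon/2$, and let
$\delta^{1/n}<\epsilon I_n/(4n)$. Given a compact set $K$, we minimize
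\[
\mathcal E(E)=|\partial E|-(1-\epsilon)I_n|E|^a
\]
among the sets $E\subset K$ with $|E|\le\delta$. A minimizer $E$ exists by
compactness in $BV$. It suffices to show that $|E|=0$, for then the minimum is zero.

Suppose that $|E|>0$. Let $x$ be a density point of $E$, and put
$v(s)=|E\cap B(x,s)|$, so that $v(s)>0$ for $s>0$. If we had
$v'\ge\frac\epsilon4I_nv^a$ almost everywhere on $(0,1)$, then integration would
give $v(1)^{1/n}\ge\epsilon I_n/(4n)$, contrary to $|E|\le\delta$. By the slicing
formula for the perimeter, we can therefore find $s\in(0,1)$ such that the sets
$E_1=E\cap B(x,s)$ and $E_2=E\setminus E_1$ satisfy
\[
|\partial E_1|+|\partial E_2|\le|\partial E|+2v'(s)
<|\partial E|+\frac\epsilon2I_n|E_1|^a .
\]
Theorem \ref{thm1} gives $|\partial E_1|\ge(1-\frac\epsilon2)I_n|E_1|^a$. Thus
$|\partial E_2|<|\partial E|-(1-\epsilon)I_n|E_1|^a$. Since
$|E|^a\le|E_1|^a+|E_2|^a$, we get $\mathcal E(E_2)<\mathcal E(E)$, a
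contradiction. This proves \eqref{iso} for bounded sets with $|E|\le\delta$.

If $|E|>\delta$, then $|E|^a\le\delta^{-1/n}|E|$. Hence every bounded set of
finite perimeter satisfies
\[
|E|^a\le\frac{|\partial E|}{(1-\epsilon)I_n}+\delta^{-1/n}|E| .
\]
Apply this to $E=\{|h|>\lambda\}$ and integrate over $\lambda>0$. The Sobolev
inequality in (b) follows from the coarea formula and Minkowski's inequality.
\end{proof}

We end with two consequences. First, under the hypothesis of Theorem \ref{thm2}
(a), symmetrization transfers the Euclidean $L^q$ Sobolev inequalities,
$1\le q<n$, and the Faber--Krahn inequality to $M$. The constants are almost
sharp and no curvature term appears.

Second, Wang \cite{W2} points out that the entropy is almost monotone along the
Ricci flow, whereas the behavior of the isoperimetric constant is not clear. In
the almost Euclidean range it can now be described. Let $g(t)$ be a Ricci flow
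which is closed, or complete with bounded curvature. Then
$\mu(M,g(t),\tau)\ge\mu(M,g(0),\tau+t)$ by \cite{Pe} and \cite{CTY}. So if $g(0)$
satisfies the hypothesis of Theorem \ref{thm2} (b) with $\delta/2$ in place of
$\delta$, the conclusion holds for $g(t)$ whenever $t\le r^2$. Likewise, suppose
that $g(0)$ has $R\ge0$ and that $|\partial E|\ge e^{-\delta/n}I_n|E|^{(n-1)/n}$
for all bounded sets. Then its entropy is at least $-\delta$ at all scales, by
\cite[Lemma 3.5]{W1}. Hence {\it the isoperimetric constant of $g(t)$ stays above
$(1-\epsilon)I_n$ for as long as the flow exists.}

\begin{thebibliography}{LNN}

\bibitem[Ba]{Ba} R. Bamler, {\it Structure theory of non-collapsed limits of
Ricci flows}, arXiv:2009.03243.

\bibitem[CM]{CM} F. Cavalletti and A. Mondino, {\it Almost Euclidean
isoperimetric inequalities in spaces satisfying local Ricci curvature lower
bounds}, Int. Math. Res. Not. (2020).

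\bibitem[CTY]{CTY} A. Chau, L.-F. Tam and C. Yu, {\it Pseudolocality for the
Ricci flow and applications}, Canad. J. Math. 63 (2011).

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, {\it Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the geometry
of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).

\bibitem[Ch]{Ch} L. Cheng, {\it Pseudolocality theorems of Ricci flows on
incomplete manifolds}, arXiv:2210.15397.

\bibitem[CL]{CL} T. Coulhon and M. Ledoux, {\it Isop\'erim\'etrie,
d\'ecroissance du noyau de la chaleur et transformations de Riesz: un
contre-exemple}, Ark. Mat. 32 (1994).

\bibitem[Le]{Le} M. Ledoux, {\it A simple analytic proof of an inequality by
P. Buser}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[LNN]{LNN} M.-C. Lee, A. Naber and R. Neumayer, {\it $d_p$ convergence
and $\epsilon$-regularity theorems for entropy and scalar curvature lower
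bounds}, Geom. Topol. 27 (2023); arXiv:2010.15663.

\bibitem[NT]{NT} F. Nazarov and S. Treil, {\it The hunt for a Bellman function:
applications to estimates for singular integral operators and to other classical
problems of harmonic analysis}, St. Petersburg Math. J. 8 (1997).

\bibitem[Ne]{Ne} R. Neumayer, {\it Epsilon regularity under scalar curvature and
entropy lower bounds and volume upper bounds}, arXiv:2210.16852.

\bibitem[Pe]{Pe} G. Perelman, {\it The entropy formula for the Ricci flow and
its geometric applications}, arXiv:math/0211159.

\bibitem[ST]{ST} M. Simon and P. M. Topping, {\it Local control on the geometry
in 3D Ricci flow}, J. Differential Geom. 122 (2022).

\bibitem[TZ]{TZ} G. Tian and Q. S. Zhang, {\it Isoperimetric inequality under
K\"ahler Ricci flow}, Amer. J. Math. 136 (2014).

\bibitem[W1]{W1} B. Wang, {\it The local entropy along Ricci flow, Part A: the
no-local-collapsing theorems}, Camb. J. Math. 6 (2018); arXiv:1706.08485.

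\bibitem[W2]{W2} B. Wang, {\it The local entropy along Ricci flow, Part B: the
pseudo-locality theorems}, arXiv:2010.09981.

\end{thebibliography}

\end{document}
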